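\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rpub}{\mathrm{R}^{\mathrm{pub}}}
\newcommand{\rec}{\widetilde{\mathrm{rec}}}
\newcommand{\srec}{\widetilde{\mathrm{srec}}}

\title{A short proof of the strong direct product theorem\\ for the smooth rectangle bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong direct product theorems say that success on $t$ instances of a problem is exponentially unlikely unless the resources spent grow linearly with $t$. Jain and Yao proved such a theorem for two-way public-coin communication, for all relations, with the smooth rectangle bound $s$ measuring the cost of one instance. We give a short, self-contained proof of their theorem. It also improves the parameters. Where they obtain a lower bound of order $\ve^3ts$ for success probability $2^{-\Theta(\ve^3t)}$, we obtain $\ve ts/4$ for success probability $2^{-\ve t}$.

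The proof uses no information theory, does not condition on success, and constructs no protocol. It consists of one extremal choice of a rectangle, H\"older's inequality, and induction on $t$.
\end{abstract}

\section{Introduction}

Suppose Alice and Bob must solve $t$ instances of a communication problem $f$. If they treat the instances separately, their communication is multiplied by $t$ and their success probability is raised to the power $t$. A \emph{strong direct product theorem} shows that, when they communicate much less than this, every protocol has exponentially small success probability.

One way to obtain such theorems is to prove them for a lower bound method, and so for every problem on which the method is tight. This was done for discrepancy by Lee, Shraibman and \v{S}palek~\cite{LSS} and for generalized discrepancy by Sherstov~\cite{She}. For the rectangle (corruption) and subdistribution bounds it was done under product distributions~\cite{BPSW,JKN}. Correlated inputs are harder. Klauck~\cite{Kla} settled \textsf{Set-Disjointness}, and Jain~\cite{Jai} treated the conditional min-entropy bound. Jain and Yao~\cite{JY} then proved a theorem for the \emph{smooth rectangle bound} of Jain and Klauck~\cite{JK}, for all relations and all distributions. It applies, for example, to \textsf{Gap-Hamming Distance} and to \textsf{Tribes}~\cite{HJ}.

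The proof in~\cite{JY} conditions on success in some coordinates and finds another coordinate about which little information is revealed. It then builds a zero-communication protocol for that coordinate, using the sampling and hashing procedure of~\cite{Bra,KLLRX}, and finally extracts a large rectangle. Later work gives a second route to statements of this kind. Information complexity dominates the smooth rectangle bound~\cite{KLLRX}, and direct product theorems in terms of information complexity were proved by Braverman and Weinstein~\cite{BW} (building on~\cite{BRWY}) and recently by Suruga~\cite{Sur}. This route still needs both the conditioning argument and the sampling procedure. Moreover, \cite{BW} loses a logarithmic factor in the communication, and the exponent in~\cite{Sur} depends on the sizes of the input and output sets. A quantum analogue for product distributions is due to Jain and Kundu~\cite{JKu}.

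\subsection*{Our result}

We give a direct proof of the following theorem. The notation is defined in Section~\ref{sec:prelim}.

\begin{theorem}[Jain and Yao~\cite{JY}]\label{thm:JY}
Let $f\subseteq\X\times\Y\times\Z$ be a relation on finite sets, $\mu$ a distribution on $\X\times\Y$, $z\in\Z$, and $\beta=\Pr_\mu[f(x,y)=\{z\}]$. Suppose that $0<\ve<1/3$ and $\ve',\delta>0$ satisfy\footnote{Positivity of the denominator is implicit in~\cite{JY}, and the statement is false without it. Take $f=\mathsf{AND}$, $z=1$, $\mu(1,1)=\beta$, $\mu(0,0)=1-\beta$, $\delta=\beta/4$ and $\ve'=1$. The smooth rectangle bound is at least $\log\frac1{2\beta}$, which is unbounded as $\beta\to0$, while $2t$ bits suffice for $f^t$.}
\[
0<\frac{\delta+22\ve}{\beta-33\ve}<(1+\ve')\frac{\delta}{\beta}.
\]
Then for every integer $t>1$,
\[
\Rpub_{1-(1-\ve)^{\lfloor\ve^2t/32\rfloor}}(f^t)\ \ge\ \frac{\ve^2}{32}\cdot t\cdot\Big(11\ve\cdot\srec^{z,\mu}_{(1+\ve')\delta/\beta,\,\delta}(f)-2\Big).
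\]
\end{theorem}

We deduce it from a stronger statement.

\begin{theorem}\label{thm:main}
Let $f,\mu,z,\beta$ be as above. Let $\gamma,\delta>0$, and suppose that
\[
\eta:=\gamma\beta-\delta>0\qquad\text{and}\qquad s:=\srec^{z,\mu}_{\gamma,\delta}(f)\ge6 .
\]
Then for every integer $t\ge1$ and every $p\in(0,1]$,
\[
\Rpub_{1-p}(f^t)\ \ge\ \frac s4\Big(t\log(1+\eta)-\log\frac1p\Big)-t .
\]
\end{theorem}

Whenever the bound of Theorem~\ref{thm:JY} is positive, Theorem~\ref{thm:main} gives $\Rpub_{1-2^{-\ve t}}(f^t)\ge\ve ts/4$. This gains a factor of order $\ve^{-2}$ both in the communication and in the exponent of the success probability.

\subsection*{Our techniques}

A smooth rectangle bound of $s$ provides a function $w:\X\times\Y\to[-1,1]$ whose $\mu$-weighted sum over every rectangle is at most $2^{-s}$. We show that for any such functions $w_1,\dots,w_t$ and any rectangle $R\subseteq\X^t\times\Y^t$,
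\begin{equation}\label{eq:intro}
\E_{\mu^t}\Big[\one_R\prod_{i=1}^t\big(1+w_i(X_i,Y_i)\big)\Big]\le2^{t/r}\,\mu^t(R)^{1-1/r},\qquad r=s/4 .
\end{equation}
Theorem~\ref{thm:main} follows by summing over the rectangles of a protocol.

The difficulty is that the rectangles of a protocol for $f^t$ typically have measure far below $2^{-s}$, where an additive error of $2^{-s}$ is useless. We therefore replace the hypothesis by a scale-free one: the weight of a rectangle is at most a sum of small charges, one for each of its rows and columns (Lemma~\ref{lem:charges}). Integrating over level sets turns this into a norm inequality for products $a(x)b(y)$ (Lemma~\ref{lem:main}). Its right side is again an average of products, so it can be applied one coordinate at a time (Lemma~\ref{lem:tensor}).

Several of the ideas have precedents. Breaking the correlation of $X$ and $Y$ by revealing one of them at random goes back to~\cite{Razb,Raz,BJKS} and is used in~\cite{JY}. Proving a norm inequality coordinate by coordinate is the standard method for hypercontractivity~\cite{Bon}, and Dinur and Steurer~\cite{DS} used norms of nonnegative functions for parallel repetition. Products of one-instance dual witnesses appear in~\cite{LSS,She}. Lemma~\ref{lem:charges} is an elementary one-sided relative of Grothendieck--Pietsch factorization (see~\cite{Pis}), and the truncation in Lemma~\ref{lem:main} plays the role of the acceptance thresholds in Braverman's sampling procedure~\cite{Bra}. We use none of these results. To our knowledge, inequality~\eqref{eq:intro} and its proof are new.

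\medskip
\noindent\emph{Organization.} Section~\ref{sec:prelim} contains the definitions and two elementary facts, and Section~\ref{sec:proof} proves both theorems. The argument in~\cite{JY} also gives the bound of Theorem~\ref{thm:JY} for average error under $\mu^t$. The Appendix recovers that version too.

\section{Preliminary}\label{sec:prelim}

\subsection*{Probability and norms}

Logarithms are to base $2$. We take $\X$ and $\Y$ to be disjoint, and call their elements \emph{rows} and \emph{columns}. Throughout, $(X,Y)\sim\mu$. We also write $\mu$ for the marginal and conditional distributions; for example, $\mu(A)=\Pr[X\in A]$ and $\mu(B|x)=\Pr[Y\in B\mid X=x]$. Rows and columns of probability zero affect no expectation and are ignored.

Let $U$ equal $X$ or $Y$, according to an independent fair coin. Given $U$, one of $X,Y$ is constant, so $X$ and $Y$ are conditionally independent.

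For a random variable $G\ge0$, let $\|G\|_q=\E[G^q]^{1/q}$. The exponents $q,r>1$ always satisfy $1/q+1/r=1$.

\begin{fact}[H\"older's inequality]\label{fact:holder}
For $F,G\ge0$ we have $\E[FG]\le\|F\|_r\|G\|_q$. In particular, nonnegative numbers $m_1,\dots,m_n$ with sum $1$ satisfy $\sum_jm_j^{1/q}\le n^{1/r}$.
\end{fact}

\begin{fact}\label{fact:tail}
Let $G\ge0$ take finitely many values and let $\kappa\ge0$. Then
\[
\E[G]+2\int_0^\infty\min\{\kappa,\Pr[G>v]\}\,dv\ \le\ (1+3^r\kappa)^{1/r}\,\|G\|_q .
\]
\end{fact}

\begin{proof}
Realize $G$ as a non-increasing function on $[0,1]$ with Lebesgue measure. Then $\{G>v\}$ is an initial interval, so its intersection with $[0,\kappa]$ has length $\min\{\kappa,\Pr[G>v]\}$. The left side is therefore $\E[FG]$, where $F$ is $3$ on $[0,\kappa]$ and $1$ elsewhere. Since $\E[F^r]\le1+3^r\kappa$, Fact~\ref{fact:holder} applies.
\end{proof}

\subsection*{Communication complexity}

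Write $f(x,y)=\{o\in\Z:(x,y,o)\in f\}$ for the set of correct answers. The problem $f^t$ asks for correct answers to all of $(x_1,y_1),\dots,(x_t,y_t)$. The quantity $\Rpub_\ve(f)$ is the least cost of a two-way public-coin protocol that errs with probability at most $\ve$ on every input. The quantity $\mathrm{D}^\mu_\ve(f)$ is the least cost of a deterministic protocol that errs with probability at most $\ve$ under $\mu$. As in~\cite{JY}, the output can be read from the transcript.

A \emph{rectangle} is a product $A\times B$ of a set of Alice's inputs and a set of Bob's inputs. We need only two standard properties of protocols~\cite{KN}. A public-coin protocol of cost $c$ is a distribution over deterministic protocols of cost at most $c$. Each of these partitions the inputs into at most $2^c$ rectangles, on each of which its output is constant.

\subsection*{Smooth rectangle bound}

\begin{definition}[\cite{JK,JY}]\label{def:srec}
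For a relation $g\subseteq\X\times\Y\times\Z$ let $g^{-1}(z)=\{(x,y):z\in g(x,y)\}$. With $R$ ranging over rectangles of positive measure, define
\begin{align*}
\rec^{z,\mu}_\gamma(g)&=\min\Big\{\log\tfrac1{\mu(R)}\ :\ \mu(R\cap g^{-1}(z))\ge(1-\gamma)\mu(R)\Big\},\\
\srec^{z,\mu}_{\gamma,\delta}(f)&=\max\Big\{\rec^{z,\mu}_\gamma(g)\ :\ \Pr_\mu[f(x,y)\ne g(x,y)]\le\delta\Big\}.
\end{align*}
\end{definition}

In~\cite{JY} the number $\log\frac1{\mu(R)}$ is written as a relative min-entropy. If $\gamma\ge1$ the bound is $0$, since $R=\X\times\Y$ qualifies. If $\gamma<1$ and $\delta<\gamma\beta$ the bound is finite, since each admissible $g$ equals $\{z\}$ at some point of positive measure.

\begin{definition}
For $w:\X\times\Y\to[-1,1]$ and $S\subseteq\X\times\Y$, let $w[S]=\sum_{(x,y)\in S}\mu(x,y)w(x,y)$. We call $w$ an \emph{$s$-weight} if $w[R]\le2^{-s}$ for every rectangle $R$.
\end{definition}

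This condition is one-sided, and the zero function satisfies it.

\section{Proof}\label{sec:proof}

Fix $s\ge6$ and put
\[
r=s/4\ge3/2,\qquad \sigma=2^{-s/2}=4^{-r}.
\]
The first lemma restates the smooth rectangle bound in terms of weights.

\begin{lemma}\label{lem:weights}
Under the hypotheses of Theorem~\ref{thm:main}, there are $s$-weights $(w_o)_{o\in\Z}$ and a function $h:\X\times\Y\to[-1,1]$ such that $\E[h(X,Y)]\ge\eta$, and $h(x,y)\le w_o(x,y)$ whenever $o\in f(x,y)$.
\end{lemma}

\begin{proof}
As $s>0$, we have $\gamma<1$. Let $g$ attain the maximum in Definition~\ref{def:srec}. Set $w_o=0$ for $o\ne z$, and
\begin{align*}
w_z(x,y)&=\gamma-\one[z\notin g(x,y)],\\
h(x,y)&=\gamma\cdot\one[f(x,y)=\{z\}]-\one[f(x,y)\ne g(x,y)].
\end{align*}
Then $\E[h]\ge\gamma\beta-\delta=\eta$. If a rectangle has $w_z[R]>0$, then $\mu(R\cap g^{-1}(z))>(1-\gamma)\mu(R)$, and so $w_z[R]\le\mu(R)\le2^{-s}$. Thus $w_z$ is an $s$-weight.

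Now let $o\in f(x,y)$. If $o\ne z$, then $f(x,y)\ne\{z\}$, so $h(x,y)\le0$. If $o=z$, then $z\notin g(x,y)$ implies $f(x,y)\ne g(x,y)$, so $h(x,y)\le w_z(x,y)$.
\end{proof}

Next we spread the additive error $2^{-s}=\sigma^2$ over the rows and columns.

\begin{lemma}\label{lem:charges}
For every $s$-weight $w$ there is $\kappa:\X\cup\Y\to[0,\infty)$ with $\E[\kappa(U)]\le\frac32\sigma$ such that, for all $A\subseteq\X$ and $B\subseteq\Y$,
\[
w[A\times B]\le\sum_{x\in A}\mu(x)\kappa(x)+\sum_{y\in B}\mu(y)\kappa(y).
\]
\end{lemma}

\begin{proof}
Choose $(A_0,B_0)$ to maximize
\[
\Phi(A,B)=w[A\times B]-\sigma\big(\mu(A)+\mu(B)\big).
\]
Since $\Phi(A_0,B_0)\ge\Phi(\emptyset,\emptyset)=0$ and $w[A_0\times B_0]\le\sigma^2$, we have $\mu(A_0)+\mu(B_0)\le\sigma$. Define
\[
\kappa(x)=\sigma+\mu(B_0|x),\qquad\kappa(y)=\sigma+\mu(A_0|y).
\]
Then $\E[\kappa(U)]=\sigma+\frac12(\mu(B_0)+\mu(A_0))\le\frac32\sigma$.

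Given $A$ and $B$, let $S=\big((A\cup A_0)\times(B\cup B_0)\big)\setminus(A_0\times B_0)$. From $\Phi(A\cup A_0,B\cup B_0)\le\Phi(A_0,B_0)$ we get $w[S]\le\sigma(\mu(A)+\mu(B))$. The sets $S$ and $A\times B$ agree outside $(A\times B_0)\cup(A_0\times B)$, and $|w|\le1$. Hence
\[
w[A\times B]\le\sigma\big(\mu(A)+\mu(B)\big)+\mu(A\times B_0)+\mu(A_0\times B),
\]
which is the stated inequality.
\end{proof}

For $a:\X\to[0,\infty)$, $b:\Y\to[0,\infty)$ and a value $u$ of $U$, write
\[
a_u=\E[a(X)^q\mid U=u]^{1/q},\qquad b_u=\E[b(Y)^q\mid U=u]^{1/q}.
\]
Note that $a_x=a(x)$ for a row $x$, and $b_y=b(y)$ for a column $y$.

\begin{lemma}[Main Lemma]\label{lem:main}
For every $s$-weight $w$ there is $K:\X\cup\Y\to[0,\infty)$ with $\|K(U)\|_r\le2^{1/r}$ such that, for all nonnegative $a$ and $b$,
\[
\E\big[(1+w(X,Y))\,a(X)b(Y)\big]\le\E\big[K(U)\,a_Ub_U\big].
\]
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lem:charges} and let $K=(1+3^r\kappa)^{1/r}$. Since $r\ge3/2$,
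\[
\E[K(U)^r]\le1+\tfrac32\big(\tfrac34\big)^r\le2 .
\]
Given $A$ and $B$, let $A'=\{x\in A:\mu(B|x)>\kappa(x)\}$ and $B'=\{y\in B:\mu(A|y)>\kappa(y)\}$. Using $w\le1$, and then Lemma~\ref{lem:charges} for $A'\times B'$,
\begin{align*}
w[A\times B]&\le w[A'\times B']+\mu\big((A\setminus A')\times B\big)+\mu\big(A\times(B\setminus B')\big)\\
&\le\sum_{x\in A}\mu(x)\min\{\kappa(x),\mu(B|x)\}+\sum_{y\in B}\mu(y)\min\{\kappa(y),\mu(A|y)\}.
\end{align*}
Apply this to $A=\{a>v'\}$ and $B=\{b>v\}$, and integrate over $v,v'\in(0,\infty)$. The left side becomes $\E[w\,ab]$. Adding $\E[ab]$, half to each of the two sums, gives
\begin{align*}
\E[(1+w)ab]\le\ &\frac12\sum_x\mu(x)a(x)\Big(\E[b(Y)|x]+2\int_0^\infty\min\{\kappa(x),\Pr[b(Y)>v\,|\,x]\}\,dv\Big)\\
+\ &\frac12\sum_y\mu(y)b(y)\Big(\E[a(X)|y]+2\int_0^\infty\min\{\kappa(y),\Pr[a(X)>v\,|\,y]\}\,dv\Big).
\end{align*}
By Fact~\ref{fact:tail}, the two large brackets are at most $K(x)b_x$ and $K(y)a_y$. So the right side is at most $\E[K(U)a_Ub_U]$.
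\end{proof}

We now pass to $t$ coordinates. Let $(\mathbf X,\mathbf Y)=(X_1\dots X_t,\,Y_1\dots Y_t)\sim\mu^t$.

\begin{lemma}\label{lem:tensor}
For all $s$-weights $w_1,\dots,w_t$ and all $a:\X^t\to[0,\infty)$, $b:\Y^t\to[0,\infty)$,
\[
\E\Big[a(\mathbf X)b(\mathbf Y)\prod_{i=1}^t\big(1+w_i(X_i,Y_i)\big)\Big]\le2^{t/r}\,\|a(\mathbf X)b(\mathbf Y)\|_q .
\]
In particular, \eqref{eq:intro} holds.
\end{lemma}

\begin{proof}
We use induction on $t$; for $t=0$ both sides are the same constant. Let $X',Y'$ be the first $t-1$ coordinates, and let $W\ge0$ be the product of the first $t-1$ factors $1+w_i$. Form $U$ from $(X_t,Y_t)$, take $K$ from Lemma~\ref{lem:main} for $w_t$, and set
\[
a_u(x')=\E[a(x',X_t)^q\mid U=u]^{1/q},\qquad b_u(y')=\E[b(y',Y_t)^q\mid U=u]^{1/q}.
\]
Apply Lemma~\ref{lem:main} to the last coordinate, for each fixed value of $(X',Y')$. As $K$ does not depend on that value, we get
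\begin{align*}
\E[W(1+w_t)\,ab]
&\le\E_{u\leftarrow U}\Big[K(u)\,\E\big[W\,a_u(X')b_u(Y')\big]\Big]\\
&\le2^{(t-1)/r}\,\E_{u\leftarrow U}\big[K(u)\,\|a_u(X')b_u(Y')\|_q\big]&&\text{(induction)}\\
&\le2^{t/r}\,\Big(\E_{u\leftarrow U}\,\E\big[a_u(X')^q\,b_u(Y')^q\big]\Big)^{1/q}&&\text{(Fact~\ref{fact:holder}).}
\end{align*}
Since $X_t$ and $Y_t$ are independent given $U$, the last expectation equals $\E[a(\mathbf X)^qb(\mathbf Y)^q]$. This completes the induction. For~\eqref{eq:intro}, let $a$ and $b$ be the indicators of the two sides of $R$.
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h$ and $(w_o)$ from Lemma~\ref{lem:weights}, and write $h_i=h(X_i,Y_i)$. Consider a deterministic protocol for $f^t$ of cost at most $c$, and let $S$ be the set of inputs on which all its answers are correct. If $R$ is one of its rectangles, with output $(o_1,\dots,o_t)$, then on $R\cap S$ we have $0\le1+h_i\le1+w_{o_i}(X_i,Y_i)$ for every $i$. Apply~\eqref{eq:intro} to each $R$ with the weights $w_{o_1},\dots,w_{o_t}$, and then Fact~\ref{fact:holder}:
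\begin{equation}\label{eq:protocol}
\E\Big[\one_S\prod_{i=1}^t(1+h_i)\Big]\le2^{t/r}\sum_R\mu^t(R)^{1/q}\le2^{(t+c)/r}.
\end{equation}
Now take a public-coin protocol of cost $c$ that succeeds with probability at least $p$ on every input. Averaging~\eqref{eq:protocol} over its coins gives
\[
p\,(1+\eta)^t\le p\cdot\E\Big[\prod_{i=1}^t(1+h_i)\Big]\le2^{4(t+c)/s}.
\]
Taking logarithms finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JY}]
Put $\gamma=(1+\ve')\delta/\beta$ and $s=\srec^{z,\mu}_{\gamma,\delta}(f)$. The hypothesis gives $\ve<\beta/33\le1/33$ and $\eta=\gamma\beta-\delta>22\ve$. If $11\ve s\le2$ there is nothing to prove. Otherwise $22\ve s>4$ and $s>6$, so Theorem~\ref{thm:main} applies.

We have $\log(1+22\ve)\ge24\ve$ on $[0,1/33]$, by concavity and because $\log\frac53>\frac8{11}$. Hence, for every $p\ge2^{-\ve t}$,
\[
\Rpub_{1-p}(f^t)\ \ge\ \frac s4\,(24\ve t-\ve t)-\frac s4\cdot22\ve t\ =\ \frac{\ve ts}{4}\ \ge\ \frac{\ve^2}{32}\cdot t\cdot(11\ve s-2).
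\]
The choice $p=(1-\ve)^{\lfloor\ve^2t/32\rfloor}\ge2^{-\ve^2t/32}\ge2^{-\ve t}$ gives the theorem.
\end{proof}

\subsection*{Conclusion and open problems}

The theorem of Jain and Yao follows from inequality~\eqref{eq:intro}, which concerns a single rectangle and makes no reference to protocols. We leave two questions.
\begin{enumerate}
\item Can the direct product theorems for information complexity~\cite{BW,Sur} be proved by a similar induction on a norm inequality?
\item Does~\eqref{eq:intro} have an analogue for three or more players with arbitrarily correlated inputs?
\end{enumerate}

\appendix
\section*{Appendix: average error under $\mu^t$}

This appendix is not needed for Theorems~\ref{thm:JY} and~\ref{thm:main}.

\begin{prop}
Theorem~\ref{thm:JY} remains true with $\mathrm{D}^{\mu^t}$ in place of $\Rpub$.
\end{prop}

\begin{proof}
As before, $\ve<1/33$ and $\eta>22\ve$, and we may assume $s>6$ and $1/r<22\ve$. Take a deterministic protocol of cost $c$ whose success set $S$ has measure $p\ge2^{-\ve^2t/32}$.

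Fixing the inputs outside a set $J\subseteq\{1,\dots,t\}$ leaves a protocol of cost at most $c$ for the instances in $J$. So~\eqref{eq:protocol} gives
\[
\E\Big[\one_S\prod_{i\in J}(1+h_i)\Big]\le2^{(c+|J|)/r}.
\]
Let $\lambda=\ve/2$ and $L=\prod_{i=1}^t(1+\lambda h_i)$. Put each $i$ in $J$ independently with probability $\lambda$, and average:
\[
\E[\one_SL]\le2^{c/r}\big(1+\lambda(2^{1/r}-1)\big)^t\le2^{c/r}e^{20\lambda\ve t}.
\]
Here we used $2^{22\ve}\le1+20\ve$ on $[0,1/33]$, which holds by convexity because $2^{2/3}<\frac{53}{33}$. Next, $\frac1{1+v}\le1-v+2v^2$ for $|v|\le\frac12$, so
\[
\E[1/L]\le(1-22\lambda\ve+2\lambda^2)^t\le e^{-21\lambda\ve t}.
\]
By the Cauchy--Schwarz inequality,
\[
2^{-\ve^2t/16}\le p^2\le\E[\one_SL]\cdot\E[1/L]\le2^{c/r-\ve^2t/2}.
\]
Therefore $c\ge\frac7{64}\ve^2ts\ge\frac{\ve^2}{32}\cdot t\cdot(11\ve s-2)$.
\end{proof}

\end{document}
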